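\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Wave operators on sets of measure zero}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a unitary operator $U$ whose spectrum has Lebesgue measure zero,
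and an operator $X$ with $\rank(XU-UX)=3$, such that $U^nXU^{-n}$ converges
weakly to $I$ as $n\to+\infty$ and to $-I$ as $n\to-\infty$.
This disproves the conjecture, stated by Bessonov and Kapustin, that past and
future averaged wave operators agree on singular spectrum whenever the
commutator has finite rank. Rank three is the least possible.
For self-adjoint $X$, we prove that the conjecture holds in rank three and
fails in rank four.
\end{abstract}

\keywords{Wave operator, singular spectrum, finite-rank commutator,
negative powers, singular measure}

\subjclass[2020]{Primary 47A40; Secondary 30E20, 47A55, 47B47}

\maketitle

\section{Introduction}\label{S:intro}

All operators below are bounded and act between complex Hilbert spaces.
We write $[A,X]:=AX-XA$, and $f\otimes g$ stands for the operator
$h\mapsto\langle h,g\rangle f$.
A unitary operator is called \emph{singular} if its spectral measure is
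singular with respect to Lebesgue measure on the unit circle $\TT$.

Let $U_1,U_2$ be unitary operators on $\cH_1,\cH_2$, and let $X:\cH_1\to\cH_2$.
The limits of $U_2^nXU_1^{-n}$ as $n\to+\infty$ and as $n\to-\infty$ are the
\emph{future} and \emph{past wave operators}.
When $XU_1-U_2X$ is of trace class, Pearson's form of the Kato--Rosenblum
theorem \cite{Pe78} guarantees that both exist on the absolutely continuous
subspace of $U_1$. In general they are different, and scattering theory is the
study of this difference.

On singular spectrum one has to average, as is already apparent in dimension one.
Kapustin showed that the averages converge weakly if $XU_1-U_2X$ has rank one
\cite{Ka11}, and that they can diverge if it has rank two \cite{Ka12}.
Bessonov proved that, even then, the past and the future behave alike.

\begin{theorem}[\protect{\cite{Be12}}]\label{T:Bessonov}
If $U_1,U_2$ are singular and $\rank(XU_1-U_2X)\le2$, then
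\begin{equation}\label{E:conj}
\frac1N\sum_{n=0}^{N-1}\bigl(U_2^nXU_1^{-n}-U_2^{-n}XU_1^n\bigr)\to0
\quad(N\to\infty)
\end{equation}
in the weak operator topology.
\end{theorem}

This suggests that no scattering takes place on singular spectrum.
The precise statement is the subject of the article \cite{BK16} of Bessonov and
Kapustin, who related it to complex symmetric operators and verified it under
additional conditions on the commutator.

\begin{conjecture}[\protect{see \cite{BK16}}]\label{Cj:BK}
If $U_1,U_2$ are singular and $XU_1-U_2X$ has finite rank, then \eqref{E:conj}
holds. In particular, if one of the two averaged wave operators exists, then so
does the other, and they are equal.
\end{conjecture}

To our knowledge, the conjecture has remained open in every rank greater than
two. It is also a statement about negative powers. If $T=SUS^{-1}$ with $U$
unitary, and if $X:=S^*S$, then
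\begin{equation}\label{E:dictionary}
\rank(I-T^*T)=\rank[U,X]
\quad\text{and}\quad
\|T^{n}Sf\|^2=\langle U^{-n}XU^{n}f,f\rangle .
\end{equation}
So, when $U$ is singular and $I-T^*T$ has finite rank, the conjecture predicts
that the positive and negative powers of $T$ have the same size on average.
For contractions, Ransford obtained a much stronger conclusion.

\begin{theorem}[\protect{\cite[Theorem~1.5]{Ra24}}]\label{T:Ransford}
To each closed set $E\subset\TT$ of measure zero there corresponds a positive
sequence $u_n\to\infty$ such that every contraction $T$ satisfying
$\sigma(T)\subset E$, $\rank(I-T^*T)<\infty$ and $\|T^{-n}\|=O(u_n)$ is unitary.
\end{theorem}

The rank hypothesis has since been removed \cite{Ra26,Ve26}.
Conjecture~\ref{Cj:BK} goes in another direction: it retains the finite rank of
$I-T^*T$ and gives up its sign.

Our main result is that the conjecture is false.

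\begin{theorem}\label{T:main}
There exist a unitary operator $U$, with spectrum of Lebesgue measure zero,
and an operator $X$ with $\rank[U,X]\le3$, such that
\begin{equation}\label{E:main}
U^nXU^{-n}\to\pm I\quad(n\to\pm\infty)
\end{equation}
in the weak operator topology.
\end{theorem}

By Theorem~\ref{T:Bessonov}, the rank cannot be lowered.
Since the limits exist without averaging, no change of regular summation method
can repair the conjecture.

For self-adjoint $X$ the critical rank is four rather than three.
This is the content of the next two theorems.

\begin{theorem}\label{T:strong}
There exist a unitary operator $U$, with spectrum of Lebesgue measure zero,
and a self-adjoint operator $X$ with $\rank[U,X]\le4$, such that \eqref{E:main}
holds in the strong operator topology.
\end{theorem}

\begin{theorem}\label{T:positive}
Let $U$ be a singular unitary operator and let $X$ be self-adjoint.
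Suppose that $X-UXU^*$ has finite rank and, counting multiplicity, has either
at most one negative eigenvalue or at most one positive eigenvalue.
Then \eqref{E:conj} holds with $U_1=U_2=U$.
In particular, it holds if $\rank[U,X]\le3$.
\end{theorem}

The conjecture also fails in the classical situation where $X=I$.

\begin{corollary}\label{C:perturb}
Each of the following holds for some pair of unitary operators $U_1,U_2$,
acting on the same space and having spectra of Lebesgue measure zero.
\begin{enumerate}[\normalfont(i)]
\item $\rank(U_1-U_2)\le3$, and there are vectors $f,g$ such that
$\langle U_2^nU_1^{-n}f,g\rangle\to\pm1$ as $n\to\pm\infty$.
\item $\rank(U_1-U_2)\le4$, the strong limits
$W_\pm:=\lim_{n\to\pm\infty}U_2^nU_1^{-n}$ exist and are unitary, and $W_-=-W_+$.
\end{enumerate}
\end{corollary}

For negative powers, we obtain the following counterpart of
Theorem~\ref{T:Ransford}.

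\begin{corollary}\label{C:negpowers}
If $T$ is similar to a singular unitary operator and $\rank(I-T^*T)\le3$, then
the Ces\`aro means of $\|T^{-n}f\|^2-\|T^nf\|^2$ tend to zero for every $f$.
On the other hand, there exists $T$, similar to a unitary operator and with
spectrum of measure zero, such that $\rank(I-T^*T)=4$ and
\[
\lim_{n\to\infty}\|T^{-n}f\|>\lim_{n\to\infty}\|T^nf\|\quad(f\ne0).
\]
\end{corollary}

Our construction has a parallel in the proof of Theorem~\ref{T:Ransford} and of its
converse in \cite[\S\S3--4]{Ra24}. There, the powers of an operator are
controlled scale by scale through the ratios $\mu(I)/|I|$ of a singular measure
$\mu$. A support of measure zero forces these ratios to be large at infinitely
many scales, but this concentration can be postponed for as long as one likes.
Both halves of this principle have analogues here, though no theorem of \cite{Ra24} is needed
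in the proofs. While concentration is postponed, $\mu$ imitates an absolutely
continuous measure and scatters accordingly. When it occurs, it allows
commutators belonging to different scales to be merged without adding their
ranks. In Theorem~\ref{T:positive} concentration plays the same role as in
\cite{Ra24}, namely that of an obstruction.

In \S\ref{S:models} we build finite matrices that scatter over long periods of
time. The merging procedure is developed in \S\ref{S:concentrated}, and the two
ingredients are combined in \S\ref{S:mainproof} to give
Theorems~\ref{T:main} and~\ref{T:strong}.
Theorem~\ref{T:positive} is proved in \S\ref{S:selfadjoint} and the corollaries
in \S\ref{S:return}. Some remarks and questions are collected in
\S\ref{S:conclusion}.


\section{Finite-dimensional models}\label{S:models}

\subsection{A state that escapes}

We start from a version of the Friedrichs model \cite{Fr48}, in which one vector
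is coupled to a continuum. The coupling is chosen so that the vector is fed from
the left and decays to the right.

Let $(\delta_n)$ be the standard basis of $\ell^2(\ZZ)$, and define
\[
J\delta_n:=\delta_{n-1}+\delta_{n+1},\qquad
S\delta_n:=\sgn(n)\delta_n,\qquad
R\delta_n:=\delta_{-n},
\]
where $\sgn(0):=0$. For $r\in\{1,2\}$, define a contraction $Z$ by
\[
Z:=\begin{cases} S(I+R)/2,& r=1,\\ S,& r=2.\end{cases}
\]
Writing $w:=\delta_1-\delta_{-1}$, we have
$[J,S]=\delta_0\otimes w-w\otimes\delta_0$.
Since $R$ commutes with $J$, fixes $\delta_0$ and sends $w$ to $-w$, we also have
$[J,S(I+R)/2]=-w\otimes\delta_0$. Thus, in both cases,
\begin{equation}\label{E:rankr}
\rank[J,Z]=r.
\end{equation}

Identify $\ell^2(\ZZ)$ with $L^2((-\pi,\pi),d\theta/2\pi)$ by
$\delta_n\leftrightarrow e^{in\theta}$, so that $J$ becomes multiplication by
$2\cos\theta$. The functions
$b_n(\theta):=2\sin(n\theta)1_{(0,\pi)}(\theta)$, $n\ge1$, are orthonormal.
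Adjoin to $\ell^2(\ZZ)$ an orthogonal unit vector $e$, put $Je=Ze:=0$, and set
\[
L:=J+b_1\otimes e+e\otimes b_1.
\]
This is a self-adjoint operator on $\CC e\oplus\ell^2(\ZZ)$ of norm at most $3$.

\begin{lemma}\label{L:escape}
The spectral measure of $L$ associated with $e$ is absolutely continuous, and
\[
\langle Ze^{-itL}e,e^{-itL}e\rangle\to\pm r/2\quad(t\to\pm\infty).
\]
\end{lemma}

\begin{proof}
We have $Le=b_1$, $Lb_1=e+b_2$ and $Lb_n=b_{n-1}+b_{n+1}$ for $n\ge2$.
So $L$ acts on $e,b_1,b_2,\dots$ as the free Jacobi matrix, and the spectral
measure in question is $(2\pi)^{-1}\sqrt{4-x^2}\,dx$ on $[-2,2]$.
Its Fourier transform $\alpha(t):=\langle e^{-itL}e,e\rangle$ is
$O(|t|^{-3/2})$, hence integrable.

Write $e^{-itL}e=\alpha(t)e+\psi(t)$, where $\psi(t)\in\ell^2(\ZZ)$.
Then $\|\psi(t)\|\to1$ as $|t|\to\infty$. Also $\psi(0)=0$ and
$\psi'=-i(J\psi+\alpha b_1)$, so
\begin{equation}\label{E:Duhamel}
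\psi(t)=-i\int_0^t\alpha(s)e^{-i(t-s)J}b_1\,ds.
\end{equation}

Let $P$ be the projection onto the closed span of $\{\delta_n:n\le0\}$.
If $g$ is smooth and compactly supported in $(0,\pi)$, then
\[
\langle e^{-itJ}g,\delta_n\rangle
=\frac1{2\pi}\int_0^\pi e^{-i(2t\cos\theta+n\theta)}g(\theta)\,d\theta.
\]
For $t\ge1$ and $n\le0$, the derivative of the phase has modulus at least
$c(t+|n|)$ on the support of $g$, where $c>0$, and its second derivative has
modulus at most $2t$. An integration by parts shows that the integral is
$O(1/(t+|n|))$. Hence $\|Pe^{-itJ}g\|\to0$ as $t\to+\infty$.
By approximation the same holds for $g=b_1$. Applying dominated convergence to
\eqref{E:Duhamel}, we get $\|P\psi(t)\|\to0$ as $t\to+\infty$.

Thus $\psi(t)$ is asymptotically supported on $\{n\ge1\}$ as $t\to+\infty$.
In the same way, it is asymptotically supported on $\{n\le-1\}$ as
$t\to-\infty$. Consequently $\langle S\psi(t),\psi(t)\rangle\to\pm1$ and
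$\langle SR\psi(t),\psi(t)\rangle\to0$ as $t\to\pm\infty$, which gives the result.
\end{proof}

\subsection{Truncation}

Set
\[
\phi(t):=\langle e^{-itL/4}e,e\rangle
\quad\text{and}\quad
\Phi(t):=\langle Ze^{-itL/4}e,e^{-itL/4}e\rangle.
\]
By Lemma~\ref{L:escape},
\begin{equation}\label{E:philimits}
\phi(t)\to0\quad\text{and}\quad\Phi(t)\to\pm r/2\quad(t\to\pm\infty).
\end{equation}

\begin{proposition}\label{P:model}
Let $r\in\{1,2\}$. For each $N\ge1$ there exist a finitely supported probability
measure $\sigma_N$ on $(-1,1)$ and a contraction $Z_N$ on $L^2(\sigma_N)$,
self-adjoint if $r=2$, with the following properties.
Here $M$ denotes multiplication by the variable on $L^2(\sigma_N)$.
\begin{enumerate}[\normalfont(i)]
\item $Z_N1=Z_N^*1=0$.
\item The compression of $[M,Z_N]$ to $\{1\}^\perp$ has rank at most $r$.
\item The functions
\[
\phi_N(t):=\langle e^{-itM}1,1\rangle,\qquad
\Phi_N(t):=\langle Z_Ne^{-itM}1,e^{-itM}1\rangle
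\]
converge to $\phi$ and $\Phi$, locally uniformly on $\RR$.
\item The mass of the largest atom of $\sigma_N$ tends to zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell^2_N$ be the span of $\{\delta_n:|n|\le N\}$, let $\Pi_N$ be the
projection onto $\CC e\oplus\ell^2_N$, and put $L_N:=\Pi_NL\Pi_N$.
Let $\cG_N$ be the smallest $L_N$-invariant subspace containing $e$, and let
$Z_N$ be the compression of $Z$ to $\cG_N$.
The spectral theorem identifies $(\cG_N,L_N/4,e)$ with $(L^2(\sigma_N),M,1)$,
where $\sigma_N$ is a finitely supported probability measure on $[-3/4,3/4]$.
Property (i) is clear.

If $f,g\in\cG_N\ominus\CC e$, then $f,g,Zf,Z^*g$ all lie in $\ell_N^2$. Hence
\[
4\langle[M,Z_N]f,g\rangle
=\langle Zf,L_Ng\rangle-\langle L_Nf,Z^*g\rangle
=\langle[J,Z]f,g\rangle,
\]
and (ii) follows from \eqref{E:rankr}.

The operators $L_N$ are uniformly bounded and converge strongly to $L$, so
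$e^{-itL_N/4}e\to e^{-itL/4}e$ locally uniformly in $t$. This proves (iii).
It also shows that $\sigma_N$ converges weak* to a measure without atoms,
which implies (iv).
\end{proof}


\section{Concentrated measures}\label{S:concentrated}

We are going to place a copy of one of the operators $Z_N$ in every interval of
a Cantor set. Their sum has no reason to have a commutator of finite rank.
The purpose of this section is to show that a compact perturbation corrects
this, provided that the intervals are short enough in relation to their masses.

By a \emph{Cantor scheme} we mean a sequence of intervals
$I_k=[c_k-\ell_k,c_k+\ell_k]$ and masses $m_k>0$, indexed by $k\ge1$, such that:
\begin{itemize}
\item $I_1=[-1,1]$, $m_1=1$, and $0<\ell_k\to0$;
\item the integers $j\ge2$ are divided into consecutive finite blocks
$\Gamma_1,\Gamma_2,\dots$, the elements of $\Gamma_k$ being called the
\emph{children} of $k$;
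\item the intervals $I_j$ $(j\in\Gamma_k)$ are disjoint and contained in $I_k$;
\item $\sum_{j\in\Gamma_k}m_j=m_k$, and $m_j\le m_k/2$ for all $j\in\Gamma_k$.
\end{itemize}
Note that the children of $k$ are larger than $k$, and that $m_k\to0$.
If $j<k$, then $I_k$ is either disjoint from $I_j$ or contained in $I_i$ for
some $i\in\Gamma_j$.

The points lying in infinitely many $I_k$ form a compact set $E$, which carries
a unique probability measure $\mu$ with $\mu(I_k)=m_k$ for all $k$.
Let $A$ be multiplication by the variable on $L^2(\mu)$. The unit vectors
$e_k:=m_k^{-1/2}1_{I_k}$ span a dense subspace of $L^2(\mu)$. Define
\[
\cH_k:=\operatorname{span}\{e_j:j\in\Gamma_k\}
\quad\text{and}\quad
\cD_k:=\cH_k\ominus\CC e_k.
\]
If $j<k$, then the functions in $\cH_j$ are constant on $I_k$.
It follows that the spaces $\cD_k$ are mutually orthogonal.
Let $P_k$ be the projection onto $\cD_k$, and set
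\[
B_k:=\sum_{j\in\Gamma_k}c_j\,e_j\otimes e_j.
\]

We call the scheme \emph{concentrated} if there are numbers $d_k\in(0,1]$ with
$d_k\le\dist(I_k,E\setminus I_k)$ such that
\begin{equation}\label{E:concentrated}
\sum_{k\ge1}\frac{k}{d_k}\Bigl(\frac{\ell_k}{m_k}\Bigr)^{1/2}<\infty.
\end{equation}
In this case $\sum_k\ell_k<\infty$, so $E$ has Lebesgue measure zero.

\begin{theorem}\label{T:merge}
Consider a concentrated Cantor scheme, and let $r\in\{1,2\}$.
For each $k$, let $Y_k$ be a contraction on $L^2(\mu)$ such that
\[
Y_k=P_kY_kP_k\quad\text{and}\quad\rank\bigl(P_k[B_k,Y_k]P_k\bigr)\le r.
\]
Let $Y:=\sum_kY_k$, the series converging strongly.
Then there is a Hilbert--Schmidt operator $C$ such that
\[
\rank[A,Y-C]\le r+2.
\]
If $r=2$ and every $Y_k$ is self-adjoint, then $C$ can be taken self-adjoint.
\end{theorem}

The proof rests on the following observation. Let us say that an operator is
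\emph{of type $k$} if it equals $f\otimes h$ or $h\otimes f$, where
$f,h\in L^2(\mu)$, the function $f$ vanishes outside $I_k$, and $h$ is constant
on $I_k$.

\begin{lemma}\label{L:type}
Every operator $F$ of type $k$ can be written as
\begin{equation}\label{E:type}
F=[A,C]+a\otimes1+1\otimes b,
\end{equation}
where $\|a\|$, $\|b\|$ and the Hilbert--Schmidt norm of $C$ are all at most
$2\|F\|/(d_km_k^{1/2})$.
\end{lemma}

\begin{proof}
By taking adjoints, we may suppose that $F=f\otimes h$.
Let $\beta$ be the value of $h$ on $I_k$. Then $|\beta|\le m_k^{-1/2}\|h\|$,
and so $\|h-\beta\|\le2m_k^{-1/2}\|h\|$.
Let $C$ be the integral operator with kernel
\[
\frac{f(x)\overline{(h(y)-\beta)}}{x-y}.
\]
The numerator vanishes unless $x\in I_k$ and $y\notin I_k$, so the
Hilbert--Schmidt norm of $C$ is at most $\|f\|\|h-\beta\|/d_k$.
Moreover $F=[A,C]+(\overline\beta f)\otimes1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:merge}]
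Put $g_j:=(A-c_jI)e_j$. This function vanishes outside $I_j$, and
$\|g_j\|\le\ell_j$. Expanding in the orthonormal basis $(e_j)_{j\in\Gamma_k}$
of $\cH_k$, we find that
\begin{equation}\label{E:expand1}
[A,Y_k]=[B_k,Y_k]
+\sum_{j\in\Gamma_k}\bigl(g_j\otimes Y_k^*e_j-Y_ke_j\otimes g_j\bigr).
\end{equation}
The two terms with index $j$ are of type $j$ and have norm at most $\ell_j$.
Next, since $\cH_k=\CC e_k\oplus\cD_k$,
\begin{equation}\label{E:expand2}
[B_k,Y_k]=P_k[B_k,Y_k]P_k+e_k\otimes Y_k^*B_ke_k-Y_kB_ke_k\otimes e_k.
\end{equation}
On $\cH_k$ we have $\|B_k-c_kI\|\le\ell_k$, and $Y_ke_k=Y_k^*e_k=0$.
So the last two terms in \eqref{E:expand2}, which are of type $k$, have norm at
most $\ell_k$, and the first has norm at most $2\ell_k$.
By the singular-value decomposition,
\begin{equation}\label{E:svd}
P_k[B_k,Y_k]P_k=\sum_{s=1}^ru_{k,s}\otimes v_{k,s},
\end{equation}
where $u_{k,s},v_{k,s}\in\cD_k$ have norm at most $(2\ell_k)^{1/2}$.

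By \eqref{E:concentrated}, the series $u_s:=\sum_ku_{k,s}$ and
$v_s:=\sum_kv_{k,s}$ converge absolutely. Therefore
\begin{equation}\label{E:expand3}
\sum_{k}u_{k,s}\otimes v_{k,s}
=u_s\otimes v_s
-\sum_{k}\sum_{j<k}\bigl(u_{k,s}\otimes v_{j,s}+u_{j,s}\otimes v_{k,s}\bigr).
\end{equation}
For $j<k$, the two operators in parentheses are of type $k$ and have norm at
most $2\ell_k^{1/2}$.

Now sum \eqref{E:expand1} over $k$, and use
\eqref{E:expand2}--\eqref{E:expand3}. We see that
$[A,Y]-\sum_su_s\otimes v_s$ is the sum of an absolutely convergent series
which contains, for each $k$, at most $4+2r(k-1)\le4k$ terms of type $k$, each
of norm at most $2\ell_k^{1/2}$, and no other terms.
Apply Lemma~\ref{L:type} to every term. By \eqref{E:concentrated}, the resulting
vectors are summable in $L^2(\mu)$, and the resulting operators are summable in
Hilbert--Schmidt norm. Hence there exist $a,b\in L^2(\mu)$ and a
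Hilbert--Schmidt operator $C$ such that
\begin{equation}\label{E:merged}
[A,Y-C]=\sum_{s=1}^ru_s\otimes v_s+a\otimes1+1\otimes b.
\end{equation}
This has rank at most $r+2$.

Suppose finally that $r=2$ and that each $Y_k$ is self-adjoint.
Then the operator $P_k[B_k,Y_k]P_k=[P_kB_kP_k,Y_k]$ is skew-adjoint, with rank at
most two and trace zero. So it equals $i(p_k\otimes p_k-q_k\otimes q_k)$ for
some orthogonal vectors $p_k,q_k\in\cD_k$, and we take this as the decomposition
\eqref{E:svd}. The sum over $s$ in \eqref{E:merged} is then skew-adjoint.
Replacing $C$ by $(C+C^*)/2$ replaces the right-hand side of \eqref{E:merged} by
its skew-adjoint part, which alters only $a$ and $b$.
\end{proof}


\section{Proof of Theorems~\ref{T:main} and \ref{T:strong}}\label{S:mainproof}

We first prove a version in continuous time.

\begin{theorem}\label{T:continuous}
Let $r\in\{1,2\}$. There exist a probability measure $\mu$ on a compact set
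$E\subset[-1,1]$ of Lebesgue measure zero and an operator $X$ on $L^2(\mu)$ such
that, with $A$ denoting multiplication by the variable,
\begin{enumerate}[\normalfont(i)]
\item $\rank[A,X]\le r+2$;
\item $e^{-itA}\to0$ weakly as $|t|\to\infty$;
\item $e^{itA}Xe^{-itA}\to\pm I$ weakly as $t\to\pm\infty$.
\end{enumerate}
If $r=2$, then $X$ is self-adjoint and the convergence in {\normalfont(iii)} is
strong.
\end{theorem}

Each finite model works only for a limited time, and there is a long delay
before the models in the next generation take over. We arrange that these delays
affect only one interval at a time. Modifying a measure one small piece at a
time is a familiar device in the construction of thin sets of multiplicity;
compare \cite{Ko77}.

\begin{proof}
\emph{Step 1: the construction.}
Start with $I_1:=[-1,1]$, $m_1=d_1:=1$, $n_1:=1$ and $t_0:=0$.
At the beginning of stage $k$, the intervals $I_1,\dots,I_{n_k}$ have been
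defined, where $n_k\ge k$, and children have been assigned to $1,\dots,k-1$.
We make three choices, in the following order.

(a) Using \eqref{E:philimits}, choose $t_k\ge t_{k-1}+1$ such that
\begin{equation}\label{E:choiceT}
|\phi(\ell_jt)|\le\frac1k
\quad\text{and}\quad
\Bigl|\Phi(\ell_jt)-\frac r2\sgn t\Bigr|\le\frac1k
\qquad(|t|\ge t_k,\ j\le n_k).
\end{equation}

(b) Using Proposition~\ref{P:model}, choose $N_k$ such that every atom of
$\sigma_{N_k}$ has mass at most $1/2$ and
\begin{equation}\label{E:choiceN}
|\phi_{N_k}(t)-\phi(t)|\le\frac1k
\quad\text{and}\quad
|\Phi_{N_k}(t)-\Phi(t)|\le\frac1k
\qquad(|t|\le t_k).
\end{equation}

(c) Give $k$ one child $j$ for each atom $s$ of $\sigma_{N_k}$, numbering the
children $n_k+1,\dots,n_{k+1}$, and set
\[
c_j:=c_k+\ell_ks,\qquad m_j:=m_k\sigma_{N_k}(\{s\}).
\]
Let $d_j$ be the smaller of $d_k$ and half the least distance between two of
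these new centres. Lastly, choose $\ell_j>0$ so small that $I_j\subset I_k$ and
\begin{equation}\label{E:choicel}
\ell_j\le\frac{d_j}2,\qquad
\ell_j\le\frac1{kt_k},\qquad
\frac{j}{d_j}\Bigl(\frac{\ell_j}{m_j}\Bigr)^{1/2}\le2^{-j}.
\end{equation}

This produces a concentrated Cantor scheme, for which we use the notation of
\S\ref{S:concentrated}. Matching atoms with children gives a unitary map from
$L^2(\sigma_{N_k})$ onto $\cH_k$, which carries $1$ to $e_k$ and
$c_kI+\ell_kM$ to $B_k|_{\cH_k}$. Let $Y_k$ be the image of $Z_{N_k}$, extended
by zero on $\cH_k^\perp$. By Proposition~\ref{P:model}, the hypotheses of
Theorem~\ref{T:merge} are satisfied. With $Y$ and $C$ as in that theorem, put
\[
X:=(2/r)(Y-C).
\]
Then (i) holds, and $X$ is self-adjoint if $r=2$.

\emph{Step 2: the evolution of one interval.}
Suppose that $t_k\le|t|\le t_{k+1}$ and $k<j\le n_k$. Then $|t|\le t_j$.
For $i\in\Gamma_j$ and $x\in I_i$, we have
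$|e^{-itx}-e^{-itc_i}|\le t_j\ell_i\le1/j$ by \eqref{E:choicel}. Hence
\[
\|e^{-itA}e_j-e^{-itB_j}e_j\|\le1/k.
\]
Put $\eta_j:=P_je^{-itB_j}e_j$. By the definitions of $\phi_N$ and $\Phi_N$,
\[
e^{-itB_j}e_j=e^{-itc_j}\phi_{N_j}(\ell_jt)e_j+\eta_j
\quad\text{and}\quad
\langle Y_j\eta_j,\eta_j\rangle=\Phi_{N_j}(\ell_jt).
\]
We now apply \eqref{E:choiceT} from stage $k$ and \eqref{E:choiceN} from
stage $j$, noting that $|\ell_jt|\le t_j$. The outcome is that
\begin{equation}\label{E:oneinterval}
\|e^{-itA}e_j-\eta_j\|\le\frac3k
\quad\text{and}\quad
\Bigl|\langle Y_j\eta_j,\eta_j\rangle-\frac r2\sgn t\Bigr|\le\frac2k.
\end{equation}

\emph{Step 3: the limits.}
Let $f$ be a finite linear combination of the vectors $e_j$.
Given $t$ with $|t|$ large, choose $k$ such that $t_k\le|t|\le t_{k+1}$.
Thus $k\to\infty$ as $|t|\to\infty$.
The intervals $I_k,\dots,I_{n_k}$ are disjoint and cover $E$, and, if $k$ is
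large, then $f$ is constant on each of them. So
\[
f=\sum_{j=k}^{n_k}f_je_j,
\qquad\sum_{j=k}^{n_k}|f_j|^2=\|f\|^2,
\qquad|f_k|\le m_k^{1/2}\|f\|_\infty.
\]
Set $\eta(t):=\sum_{k<j\le n_k}f_j\eta_j$.
The functions $e^{-itA}e_j-\eta_j$ have disjoint supports, so
\eqref{E:oneinterval} gives
\[
\|e^{-itA}f-\eta(t)\|\le\frac3k\|f\|+m_k^{1/2}\|f\|_\infty\to0
\quad(|t|\to\infty).
\]
The vectors $\eta(t)$ are bounded and lie in $\bigoplus_{j>k}\cD_j$, so they
tend weakly to zero. As the functions $f$ are dense, this proves (ii).
Furthermore, by \eqref{E:oneinterval} again,
\[
\langle Y\eta(t),\eta(t)\rangle
=\sum_{k<j\le n_k}|f_j|^2\langle Y_j\eta_j,\eta_j\rangle
\to\pm\frac r2\|f\|^2\quad(t\to\pm\infty).
\]
By polarization and density, $e^{itA}Ye^{-itA}\to\pm(r/2)I$ weakly.
If $r=2$, then the convergence is strong, because contractions that converge
weakly to $\pm I$ do so strongly. Finally, $C$ is compact, so (ii) implies that
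$e^{itA}Ce^{-itA}\to0$ strongly. This proves (iii) and the last assertion.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:main} and \ref{T:strong}]
Apply Theorem~\ref{T:continuous}, with $r=1$ for Theorem~\ref{T:main} and with
$r=2$ for Theorem~\ref{T:strong}. The operator $U:=e^{iA}$ is unitary, and its
spectrum has measure zero. Let $K:=[A,X]$, and let
$\kappa\in L^2(\mu\times\mu)$ be its integral kernel. The operator
\[
[U,X]=i\int_0^1e^{isA}Ke^{i(1-s)A}\,ds
\]
has kernel $\kappa(x,y)(e^{ix}-e^{iy})/(x-y)$. The function
\[
\omega(\tau):=\frac1{2\sin(\tau/2)}-\frac1\tau,\qquad\omega(0):=0,
\]
is real, odd and continuous on $[-2,2]$. So $\kappa(x,y)\omega(x-y)$ is the
kernel of a Hilbert--Schmidt operator $C'$, which is self-adjoint if $X$ is.
The kernel of $[U,X+C']$ is
\[
\kappa(x,y)\frac{e^{ix}-e^{iy}}{2\sin((x-y)/2)}=ie^{ix/2}\kappa(x,y)e^{iy/2},
\]
and therefore $\rank[U,X+C']=\rank K\le r+2$.
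By Theorem~\ref{T:continuous}(ii), $U^nC'U^{-n}\to0$ strongly as $|n|\to\infty$.
Thus $U$ and $X+C'$ have the properties claimed.
\end{proof}


\section{The self-adjoint case}\label{S:selfadjoint}

\subsection{Transforms of singular measures}

In this section $\mu$ is a non-zero finite positive singular measure on $\TT$,
and $U$ is multiplication by the variable on $L^2(\mu)$.
For $\lambda$ in the open unit disk $\DD$ and $x\in\TT$, let
\[
H_\lambda(x):=\frac{x+\lambda}{x-\lambda}
\quad\text{and}\quad
P_\lambda(x):=\Re H_\lambda(x)=\frac{1-|\lambda|^2}{|x-\lambda|^2}.
\]
For $f\in L^1(\mu)$, we write $H[f](\lambda):=\int H_\lambda f\,d\mu$ and
$P[f](\lambda):=\int P_\lambda f\,d\mu$.

\begin{theorem}\label{T:boundary}
Let $f\in L^1(\mu)$. For $\mu$-a.e.\ $x\in\TT$, as $\lambda\to x$
non-tangentially,
\[
P[1](\lambda)\to\infty,\qquad
\frac{P[f](\lambda)}{P[1](\lambda)}\to f(x),\qquad
\frac{H[f](\lambda)}{H[1](\lambda)}\to f(x).
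\]
\end{theorem}

\begin{proof}
The first two statements are classical, and the third is Poltoratski's theorem;
see \cite{Po94} or \cite{CMR06}. That theorem is usually stated for the Cauchy
transform $\frac12(H[f]+\int f\,d\mu)$. The additive constant makes no
difference, because $|H[1](\lambda)|\to\infty$.
\end{proof}

The first statement expresses the decay of the singular inner function
$\exp(-H[1])$, which is quantified in \cite[\S3]{Ra24}.
It restricts the possible commutators, as the next lemma shows.
Part (ii) goes back to Kapustin and Poltoratski \cite{KP06}.

\begin{lemma}\label{L:test}
Let $X$ be an operator on $L^2(\mu)$, and let $K:=X-UXU^*$.
\begin{enumerate}[\normalfont(i)]
\item For all $\lambda\in\DD$, we have
$|\langle KP_\lambda,P_\lambda\rangle|\le2\|X\|P[1](\lambda)$.
\item If $K=\sum_{j=1}^pu_j\otimes u_j-v\otimes v$, then
$\sum_j|u_j|^2=|v|^2$ $\mu$-a.e.
\end{enumerate}
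\end{lemma}

\begin{proof}
(i) Multiplying out, we get
\[
(1-|\lambda|^2)K
=(I-\overline\lambda U)X(I-\overline\lambda U)^*-(U-\lambda I)X(U-\lambda I)^*.
\]
The vectors $(I-\overline\lambda U)^*P_\lambda$ and $(U-\lambda I)^*P_\lambda$
both have squared norm $(1-|\lambda|^2)P[1](\lambda)$, and the estimate follows.

(ii) Here $\langle KP_\lambda,P_\lambda\rangle
=\sum_j|P[u_j](\lambda)|^2-|P[v](\lambda)|^2$.
Divide the inequality in (i) by $P[1](\lambda)^2$ and apply
Theorem~\ref{T:boundary}.
\end{proof}

\subsection{A normalized commutator}

Given an operator $X$ on $L^2(\mu)$, write
\[
\Delta_n:=U^nXU^{-n}-U^{-n}XU^n,
\qquad
\Delta(\rho):=(1-\rho)\sum_{n\ge0}\rho^n\Delta_n\quad(0<\rho<1).
\]
With $K:=X-UXU^*$, we have the telescoping identity
\begin{equation}\label{E:telescope}
\Delta_n=-\sum_{j=-n}^{n-1}U^jKU^{-j}.
\end{equation}

\begin{proposition}\label{P:normalized}
Suppose that $X$ is self-adjoint and that
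$K=\sum_{j=1}^p\zeta_j\otimes\zeta_j-1\otimes1$, where $\sum_j|\zeta_j|^2=1$
$\mu$-a.e. Then $\langle\Delta(\rho)1,1\rangle\to0$ as $\rho\to1^-$.
\end{proposition}

\begin{proof}
Let $\xi:\TT\to\RR^{2p}$ be the function whose components are the real and
imaginary parts of the $\zeta_j$, and put $\gamma(x,y):=|\xi(x)-\xi(y)|^2$.
The kernel $\kappa$ of $K$ satisfies
\[
\kappa(y,x)=\overline{\kappa(x,y)}\quad\text{and}\quad\Re\kappa=-\gamma/2.
\]
All double integrals below are taken with respect to $d\mu(x)\,d\mu(y)$.

Let $k_j:=\langle U^jKU^{-j}1,1\rangle=\iint\kappa(x,y)(x\overline y)^j$.
By \eqref{E:telescope},
\[
\langle\Delta(\rho)1,1\rangle
=-\sum_{j\in\ZZ}\rho^{|j|}k_j+(1-\rho)\sum_{j\ge0}\rho^jk_j.
\]
The partial sums of $\sum_{j\ge0}k_j$ telescope and are bounded, so the last
term is $O(1-\rho)$. As $P_\rho(x\overline y)$ is symmetric in $x,y$, it follows
that
\begin{equation}\label{E:Abel}
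\langle\Delta(\rho)1,1\rangle
=\frac12\iint\gamma(x,y)P_\rho(x\overline y)+O(1-\rho).
\end{equation}

Define
\[
Q(\lambda):=\frac1{P[1](\lambda)}\iint\gamma(x,y)P_\lambda(x)P_\lambda(y)
\quad(\lambda\in\DD).
\]
By Lemma~\ref{L:test}(i), we have $0\le Q\le4\|X\|$.
We claim that $Q$ has non-tangential limit zero $\mu$-a.e.

Since $XU-UX=KU$, we have
\[
[H_\lambda(U),X]=2\lambda(U-\lambda I)^{-1}KU(U-\lambda I)^{-1}.
\]
Apply both sides to $1$ and take the inner product with $1$.
As $X$ is self-adjoint, this gives
\begin{equation}\label{E:commutator}
2iH[\Im X1](\lambda)
=\iint\frac{2\lambda y\,\kappa(x,y)}{(x-\lambda)(y-\lambda)}.
\end{equation}
We symmetrize the integrand in $x,y$, and use the identities
\begin{align*}
H_\lambda(x)H_\lambda(y)-1&=\frac{2\lambda(x+y)}{(x-\lambda)(y-\lambda)},\\
H_\lambda(x)-H_\lambda(y)&=\frac{2\lambda(y-x)}{(x-\lambda)(y-\lambda)}.
\end{align*}
The right-hand side of \eqref{E:commutator} becomes
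\[
-\frac14\iint\gamma(x,y)\bigl(H_\lambda(x)H_\lambda(y)-1\bigr)
+iH[\Im K1](\lambda).
\]
Hence, with $c:=\iint\gamma$ and $q:=4\Im(K1-2X1)\in L^2(\mu)$,
\[
G(\lambda):=\frac1{2H[1](\lambda)}\iint\gamma(x,y)H_\lambda(x)H_\lambda(y)
=\frac{c+iH[q](\lambda)}{2H[1](\lambda)}.
\]
The function $q$ is real. So, by Theorem~\ref{T:boundary}, $\Re G$ has
non-tangential limit zero $\mu$-a.e.

On the other hand, fix $\lambda$ and define $a\in\CC^{2p}$ by
$a_l:=H[\xi_l](\lambda)/H[1](\lambda)$. Expanding $\gamma$, and recalling that
the $\xi_l$ are real, we get
\[
G(\lambda)=\sum_{l=1}^{2p}\Bigl(H[\xi_l^2](\lambda)-a_lH[\xi_l](\lambda)\Bigr)
=\int|\xi-a|^2H_\lambda\,d\mu.
\]
Since $\gamma(x,y)\le2|\xi(x)-a|^2+2|\xi(y)-a|^2$, it follows that
$Q(\lambda)\le4\Re G(\lambda)$. This establishes the claim.

Let $m$ be normalized Lebesgue measure on $\TT$.
By the semigroup property of the Poisson kernel,
$P_{\rho^2}(x\overline y)=\int P_{\rho z}(x)P_{\rho z}(y)\,dm(z)$. Therefore
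\[
\iint\gamma(x,y)P_{\rho^2}(x\overline y)
=\int\Bigl(\int Q(\rho z)P_{\rho z}(x)\,dm(z)\Bigr)d\mu(x).
\]
The inner integral is at most $4\|X\|$. The probability measure
$P_{\rho z}(x)\,dm(z)$ gives mass $O(1/s)$ to the set
$\{z:|z-x|>s(1-\rho)\}$, uniformly in $\rho\ge1/2$. So the inner integral tends
to zero at every point $x$ where $Q$ has non-tangential limit zero.
Dominated convergence and \eqref{E:Abel} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:positive}]
Replacing $X$ by $-X$ if necessary, we can write
\[
K:=X-UXU^*=\sum_{j=1}^pu_j\otimes u_j-v\otimes v.
\]
By polarization, it suffices to treat $\langle\Delta_nf,f\rangle$ for one vector
$f$ at a time. Compressing $X$ to the smallest $U$-reducing subspace containing
$f$ preserves the form of $K$. We may thus assume that $U$ is multiplication by
the variable on $L^2(\mu)$, with $\mu$ singular.
For bounded sequences, Abel and Ces\`aro convergence are equivalent, by the
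Hardy--Littlewood tauberian theorem. So it is enough to show that, if
$\Delta(\rho)\to W$ weakly along some sequence $\rho\to1^-$, then $W=0$.

Summation by parts gives $\|U\Delta(\rho)U^*-\Delta(\rho)\|=O(1-\rho)$.
Hence $W$ commutes with $U$, and so it is multiplication by a function
$w\in L^\infty(\mu)$.

By Lemma~\ref{L:test}(ii), all the $u_j$ vanish a.e.\ on the set $\{v=0\}$.
So $K$ annihilates every function supported on this set. By \eqref{E:telescope}
the same is true of each $\Delta_n$. Thus $w=0$ a.e.\ on $\{v=0\}$.

Now let $F$ be a Borel set with $\mu(F)>0$ on which $|v|$ is bounded away from
zero. Define $V:L^2(\mu|_F)\to L^2(\mu)$ by $Vg:=g/\overline v$ on $F$ and
$Vg:=0$ elsewhere. This map commutes with multiplication by the variable, and
\[
V^*KV=\sum_j(u_j/v)\otimes(u_j/v)-1\otimes1.
\]
In view of Lemma~\ref{L:test}(ii), Proposition~\ref{P:normalized} applies to
$V^*XV$ on $L^2(\mu|_F)$. It yields
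\[
\int_F\frac{w}{|v|^2}\,d\mu=\langle WV1,V1\rangle=0.
\]
Since $F$ is arbitrary, $w=0$ a.e.\ on $\{v\ne0\}$ as well.

For the last sentence of the theorem, note that a self-adjoint operator with two
positive and two negative eigenvalues has rank at least four.
\end{proof}


\section{Return to Corollaries~\ref{C:perturb} and \ref{C:negpowers}}
\label{S:return}

To replace $X$ by the identity, we use the standard device of regarding a
contraction as the angle operator between two subspaces.
Some care is needed to avoid doubling the rank.

\begin{proof}[Proof of Corollary~\ref{C:perturb}]
(i) Let $U$ and $X$ be the operators constructed for Theorem~\ref{T:main},
acting on $\cH$, and note that $-1\notin\sigma(U)$.
After multiplying $X$ by a small constant $\epsilon>0$, we have $\|X\|<1$, and
the limits in \eqref{E:main} are $\pm\epsilon I$.
The operator $B:=i(I-U)(I+U)^{-1}$ is self-adjoint,
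$U=(I+iB)(I-iB)^{-1}$, and $K:=[B,X]$ has the same rank as $[U,X]$.
On $\cH\oplus\cH$, put $B_0:=B\oplus B$ and
\[
D:=\begin{pmatrix}I&X^*\\X&I\end{pmatrix},\qquad
N_1:=\begin{pmatrix}0&-K^*\\0&-|K^*|\end{pmatrix},\qquad
N_2:=\begin{pmatrix}|K|&0\\K&0\end{pmatrix}.
\]
As $D$ is positive and invertible, $\langle f,g\rangle_D:=\langle Df,g\rangle$
is an equivalent inner product. For $j=1,2$ we have
\[
DB_0-B_0D=\begin{pmatrix}0&K^*\\-K&0\end{pmatrix}=N_j^*-N_j,
\]
so $B_j:=B_0+D^{-1}N_j$ is self-adjoint for the new inner product.
Its essential spectrum is contained in $\sigma(B)$, and the rest of its spectrum
is countable. Hence $U_j:=(I+iB_j)(I-iB_j)^{-1}$ is unitary for the new inner
product, and its spectrum has measure zero.

If $K=\sum_ls_l\,p_l\otimes q_l$ is a singular-value decomposition, then
\[
N_2-N_1=\sum_ls_l\,(q_l\oplus p_l)\otimes(q_l\oplus p_l).
\]
Therefore $\rank(U_1-U_2)=\rank(B_1-B_2)\le3$.
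Finally, $N_1$ vanishes on $\cH\oplus0$ and $N_2$ vanishes on $0\oplus\cH$, so
$U_1$ and $U_2$ act as $U$ on these respective subspaces.
Thus, if $h\in\cH$ and $\|h\|^2=1/\epsilon$, then
\[
\langle U_2^nU_1^{-n}(h\oplus0),0\oplus h\rangle_D
=\langle XU^{-n}h,U^{-n}h\rangle\to\pm1\quad(n\to\pm\infty).
\]

(ii) Let $U,X$ be as in Theorem~\ref{T:strong}. The operator
$V:=(X-iI)(X+iI)^{-1}$ is unitary, $\rank[U,V]=\rank[U,X]\le4$, and
$U^nVU^{-n}\to\mp iI$ strongly as $n\to\pm\infty$.
Take $U_1:=U$ and $U_2:=V^*UV$. Then $U_2-U_1=V^*[U,V]$, and
$U_2^nU_1^{-n}=V^*U^nVU^{-n}\to\mp iV^*$ strongly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:negpowers}]
The first assertion follows from \eqref{E:dictionary} and
Theorem~\ref{T:positive}. For the second, let $U,X$ be as in
Theorem~\ref{T:strong}, choose $c>\|X\|$, and set $S:=(X+cI)^{1/2}$ and
$T:=SUS^{-1}$. By \eqref{E:dictionary}, applied with $X+cI$ in place of $X$,
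we have $\rank(I-T^*T)\le4$ and
\[
\|T^{-n}Sf\|^2\to(c+1)\|f\|^2,\qquad
\|T^nSf\|^2\to(c-1)\|f\|^2\qquad(n\to\infty).
\]
The first assertion shows that the rank is exactly four.
\end{proof}


\section{Conclusion}\label{S:conclusion}

The limits $\pm I$ in Theorem~\ref{T:main} have no special significance.
If $W_+$ and $W_-$ are any two operators commuting with $U$, then
$\frac12(W_+-W_-)X+\frac12(W_++W_-)$ still has a commutator of rank at most
three, and its future and past wave operators are $W_+$ and $W_-$.

Nor can Conjecture~\ref{Cj:BK} be saved by requiring the spectrum to be small in
the sense of Hausdorff measure. Given an increasing function $h$ with $h(t)\to0$
as $t\to0^+$, we are free to add the condition $h(2\ell_j)\le2^{-j}$ to
\eqref{E:choicel}, and then $\sigma(U)$ has Hausdorff $h$-measure zero.

Two questions are left open. The first is to describe the singular measures
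$\mu$ for which \eqref{E:conj} holds for every operator on $L^2(\mu)$ with a
finite-rank commutator. Our method needs the strong concentration
\eqref{E:concentrated}, and we do not know the answer for the natural measure on
the middle-thirds Cantor set. The second is whether the convergence in
\eqref{E:main} can be strong when the commutator has rank three.
By Theorem~\ref{T:positive}, such an $X$ could not be self-adjoint.


\end{document}
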